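\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\rrd{{\mathbb{R}^d}}
\def\zz{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cale{\mathcal{E}}
\def\calf{\mathcal{F}}
\def\calg{\mathcal{G}}
\def\calk{\mathcal{K}}
\def\caln{\mathcal{N}}
\def\calo{\mathcal{O}}
\def\vf{\varphi}
\def\vp{\varepsilon}
\def\pp{\partial}
\def\loc{_{\rm loc}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\exc}{exc}

\title{Propagation of chaos for the parabolic $p$-Laplace equation: $p$-Brownian motion as a scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

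\begin{document}
\maketitle

\begin{abstract}
We derive the parabolic $p$-Laplace equation, $p>2$, and the $p$-Brownian motion of Barbu, Rehmeier and R\"ockner from a microscopic model without free parameters. In this model, $N$ particles on $\zz^d$ jump to neighbouring sites at rates given by the power $p-2$ of the discrete gradient of the occupation numbers. On a length scale $L\to\infty$, the particle density and its gradient converge to those of a solution if and only if $L^{d+2}=o(N)$. If $d\ge2$, $L^{d+2}\log^3N=o(N)$, and the particles start within distance $o(L)$ of the origin, their paths converge to independent $p$-Brownian motions. For square integrable initial densities, all limit points solve the McKean--Vlasov equation in an energy sense. For an infinite dimensional class of such densities we also prove uniqueness in law, the Markov property and propagation of chaos.\\
{\bf MSC Codes:} 60K35, 35K92, 60F17, 35Q84, 60H10.\\
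{\bf Keywords:} $p$-Brownian motion, propagation of chaos, hydrodynamic limit, McKean--Vlasov equation, partial regularity.
\end{abstract}

\section{Introduction}\label{s1}

Let $p>2$, $d\ge1$, and let $\mu$ be a probability measure on $\rrd$. Our subject is the Cauchy problem
\begin{equation}\label{pde}
\frac{\pp u}{\pp t}=\divv(|\nabla u|^{p-2}\nabla u)\ \mbox{ in }(0,\infty)\times\rrd,\qquad u(0)=\mu.
\end{equation}
With $a=|\nabla u|^{p-2}$, the right hand side equals $\Delta(au)-\divv(u\nabla a)$. Thus \eqref{pde} is the Fokker--Planck equation of the McKean--Vlasov SDE
\begin{equation}\label{sde}
dX(t)=\nabla a(t,X(t))dt+\sqrt{2a(t,X(t))}\,dW(t),\qquad \mathcal L_{X(t)}=u(t,x)dx.
\end{equation}
A {\it solution} to \eqref{pde} will be a weakly continuous curve of probability measures, starting at $\mu$, whose densities satisfy $u\in C((0,\infty);L^2)$, $\nabla u\in L^p((s,T)\times\rrd)$ for $0<s<T$, and the equation in the sense of distributions. {\it Probabilistically weak solutions} to \eqref{sde} are defined in the usual way, under the condition
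\begin{equation}\label{int}
a\in L^1\loc((0,\infty);W^{1,1}\loc),\qquad\int_0^T\!\!\int(a+|\nabla a|)u\,dxdt<\infty,\quad\forall T>0.
\end{equation}

Barbu, Rehmeier and R\"ockner \cite{BRR} introduced \eqref{sde} and solved it for $\mu=\delta_y$, where $u$ is the Barenblatt solution. For $d\ge2$ they showed that the path laws $P_y$ form a nonlinear Markov process, which they named {\it $p$-Brownian motion}. Strong solvability and the radial part of this process are studied in \cite{BGRR} and \cite{Braun}. Barbu and R\"ockner \cite{BR} proved \eqref{int}, and hence weak existence for \eqref{sde}, when $p\ge4$ and $\mu$ has a compactly supported Lipschitz density.

In these works the process is obtained from a known solution to \eqref{pde} by the superposition principle. For McKean \cite{McK1,McK2}, a nonlinear Markov process also has a physical meaning: it describes one particle in a large interacting system. As far as we know, no particle system has been shown to produce $p$-Brownian motion. The question is all the more relevant since Abedi, Bechtold and Rehmeier \cite{ABR} found other nonlinear Markov processes with the same Barenblatt marginals. So the PDE alone does not single out \eqref{sde}.

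We answer this question with the following model. Let $Y_1,\dots,Y_N\in\zz^d$ be the positions of $N$ particles, let $\eta(x)$ be the number of particles at $x$, and let $E=\{\pm e_1,\dots,\pm e_d\}$. Each particle at $x$ jumps to $x+e$, $e\in E$, at rate
\begin{equation}\label{model}
\frac{g(x)+g(x+e)}2,\qquad\mbox{where }\ g(x)=\Big(\frac12\sum_{e\in E}(\eta(x+e)-\eta(x))^2\Big)^{\frac{p-2}2}.
\end{equation}
The rates contain no mollifier and no added viscosity, and they do not depend on $N$ or on the scale of observation. Given a length $L=L_N\to\infty$, we set $\lambda=d(p-2)+p$ and
\begin{equation}\label{resc}
X_i(t)=\frac1L\,Y_i(L^\lambda N^{2-p}t),\qquad \Pi_N=\frac1N\sum_{i=1}^N\delta_{X_i}.
\end{equation}
Our main result, Theorem \ref{tmain}, says in particular the following. {\it Let $p>2$, $d\ge2$, and
\begin{equation}\label{range}
L^{d+2}\log^3N=o(N).
\end{equation}
If all but $o(N)$ particles start within distance $o(L)$ of the origin, then $\Pi_N$ converges in probability to the law $P_0$ of $p$-Brownian motion.} Hence any fixed number of randomly chosen particles converge to independent $p$-Brownian motions, whatever the details of the initial configuration.

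The exponent $d+2$ is critical. Indeed, Theorem \ref{thydro} shows, for all $d\ge1$, that the particle density and its discrete gradient converge to $u$ and $\nabla u$ if and only if $L^{d+2}=o(N)$. We also go beyond point sources. For every initial density in $L^2$, all limit points of $\Pi_N$ solve \eqref{sde} in an energy sense, and they are laws of weak solutions whenever \eqref{int} holds, as it does for the data of \cite{BR}. For compactly supported Lipschitz densities which are even and strictly decreasing in $|x_1|$ and $|x_2|$, we prove that the limit is unique and Markov. This extends to an infinite dimensional class of data the linearized uniqueness which \cite{BRR} obtained from the explicit Barenblatt formula.

Propagation of chaos (see \cite{Sz}) is well understood for many equations whose coefficients depend on the value of the density, see, e.g., \cite{Oe,FP}. Lattice limits with many particles per site go back to \cite{AT}; see \cite{GH} for the porous medium equation. We follow Quastel \cite{Qu} and Rezakhanlou \cite{Re} in studying tagged particles through the densities of marked subpopulations. The new difficulty is that the rates \eqref{model} depend on the gradient and can vanish. They could vanish along thin walls, which are invisible in every $L^q$-norm, $q<\infty$, and still block the particles. We exclude such walls in Section \ref{s4} by proving that the discrete gradient converges {\it locally uniformly} on $\{\nabla u\ne0\}$. For this, we average the noise on each edge in the intrinsic clock of Kurtz's time change representation \cite[Chapter 6]{EK}. This gives a pathwise equation with lower order errors. To it we apply the blow-up method of partial regularity \cite{Ev}, iterated down to the microscopic scale as in \cite{AL}.

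Sections \ref{s2} and \ref{s3} contain the a priori estimates and the hydrodynamic limit. Section \ref{s5} deals with uniqueness, and the main theorem is proved in Section \ref{s6}.

\medskip\noindent{\bf Notations.} We write $|\cdot|_q$ for the norm of $L^q=L^q(\rrd)$ and $B_r(x)$ for open balls, with $B_r=B_r(0)$. Integrals without a domain are over $\rrd$, and $dx$, $dt$ are often omitted. The measures $\Pi_N$ live on the Skorokhod space $D([0,\infty);\rrd)$, whose elements are denoted by $\omega$. We set
$$h=\frac1L,\qquad n=Nh^d,\qquad\delta=\frac1{nh^2}=\frac{L^{d+2}}N.$$
Functions on $h\zz^d$ are extended to $\rrd$ as constants on the cubes $x+[-\frac h2,\frac h2)^d$. A smooth function appearing in a lattice formula is first restricted to $h\zz^d$. We put $D_ef(x)=h^{-1}(f(x+he)-f(x))$ and $Df=(D_ef)_{e\in E}$. The space $\rr^E$ carries the scalar product $\xi\cdot\xi'=\frac12\sum_e\xi_e\xi'_e$, and it contains $\rrd$ isometrically through $\xi\mapsto(\xi\cdot e)_{e\in E}$. The map $F(\xi)=|\xi|^{p-2}\xi$ on $\rr^E$ satisfies
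\begin{equation}\label{mono}
(F(\xi)-F(\xi'))\cdot(\xi-\xi')\ge c(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.
\end{equation}
If $\rho_\kappa$ is a standard mollifier, telescoping along lattice paths gives, for $0<r\le\infty$,
\begin{equation}\label{moll}
\|f-f*\rho_\kappa\|_{L^q(B_r)}\le C(\kappa+h)\|Df\|_{L^q(B_{r+C(\kappa+h)})}.
\end{equation}
For a solution $u$ to \eqref{pde}, both $u$ and $\nabla u$ are locally H\"older continuous for $t>0$ (see \cite{DB}). Hence
$$\calo=\{(t,x);\ t>0,\ \nabla u(t,x)\ne0\}$$
is open. On $\calo$ we have $u>0$, and $u$ is smooth there by the Schauder theory.

\section{A priori estimates for the particle system}\label{s2}

From now on, $h\to0$ as $N\to\infty$, the initial positions are deterministic, and $\frac1N\sum_i\delta_{X_i(0)}\to\mu$ weakly. For $x\in h\zz^d$ we set
$$u_N(t,x)=\frac1n\#\{i;\ X_i(t)=x\},\quad a_N=|Du_N|^{p-2},\quad c_e=\frac{a_N+a_N(\cdot+he)}2.$$
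Then $u_N(t)$ is a probability density, $u_N\le h^{-d}$, and $X_i$ jumps from $x$ to $x+he$ at rate $h^{-2}c_e(t,x)$. For fixed $N$ these rates are bounded. We also use
$$\cale_N(t)=|Du_N(t)|_p^p,\qquad b_N(t)=\sum_e\int u_Nc_e\,dx.$$
The symmetry $(x,e)\leftrightarrow(x+he,-e)$ gives
\begin{equation}\label{sbp}
-\frac1h\sum_e\int f\,c_eD_e\vf=\frac12\sum_e\int c_eD_ef\,D_e\vf=\int a_NDf\cdot D\vf.
\end{equation}

Fix $s\ge0$, a set $U\subset\rrd$, and weights $G_i\in[0,1]$ which are known at time $s$. The corresponding {\it marked density} is
\begin{equation}\label{marked}
v(t,x)=\frac1n\sum_iG_i\,{\bf1}\{X_i(t)=x,\ X_i([s,t])\subset U\},\qquad t\ge s.
\end{equation}
Clearly, $0\le v\le u_N$.

\begin{lemma}\label{lito}
{\rm(a)} If $\vf\in C^1_0(\rrd)$ vanishes outside $U$, there is a martingale $M^\vf$ with
\begin{equation}\label{weak}
\int v(t)\vf=\int v(s)\vf-\int_s^t\!\!\int a_NDv\cdot D\vf+M^\vf(t),\qquad \langle M^\vf\rangle(t)\le\frac{|\nabla\vf|_\infty^2}N\int_s^tb_N.
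\end{equation}
{\rm(b)} If $j\in C^2([0,\infty))$ is convex, $j(0)=j'(0)=0$, $0\le\psi\le1$ and $s\le t'\le t$, then
\begin{equation}\label{ent}
\E\int\psi j(v(t))+\E\int_{t'}^t\!\!\int a_NDv\cdot D(\psi j'(v))\le\E\int\psi j(v(t'))+\delta\,(\sup j'')\,\E\int_{t'}^tb_N.
\end{equation}
{\rm(c)} If $U=\rrd$, then
\begin{equation}\label{energy}
|v(t)|_2^2+2\int_s^t\!\!\int a_N|Dv|^2=|v(s)|_2^2+2\delta\int_s^t\tilde b+M(t).
\end{equation}
Here $0\le\tilde b\le b_N$, with $\tilde b=b_N$ if all $G_i=1$, and $M$ is a martingale with
\begin{equation}\label{bracket}
\langle M\rangle(t)\le\frac{16}n\int_s^t\Big(\int a_N|Dv|^2+\delta b_N\Big).
\end{equation}
\end{lemma}

\begin{proof}
A jump from $x$ to $x+he$ of a particle counted in \eqref{marked} changes $\int v\vf$ by $N^{-1}G_ihD_e\vf(x)$. This is also true if $x+he\notin U$. The total jump rate is $Nh^{-2}b_N$, so (a) follows from \eqref{sbp}.

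For (b), we expand the change of $\int\psi j(v)$ by Taylor's formula. The first order term is that of (a) with $\vf=\psi j'(v)$, which vanishes outside $U$. The remainder is at most $h^dn^{-2}\sup j''$, and $h^dn^{-2}Nh^{-2}=\delta$.

In (c), the change of $|v|_2^2$ is exactly $2N^{-1}G_ihD_ev(x)+2G_i^2(Nn)^{-1}$. This gives \eqref{energy} and
$$\frac{d}{dt}\langle M\rangle\le\frac8N\sum_e\int u_Nc_e|D_ev|^2+\frac{8\delta}{Nn}\,b_N.$$
Now \eqref{bracket} follows from $u_N\le h^{-d}$.
\end{proof}

The next estimates do not depend on the initial configuration.

\begin{lemma}\label{lsmooth}
Let $\delta\le1$ and $T>0$. Then, for $0<t\le T$ and $C=C(p,d,T)$,
\begin{equation}\label{smooth}
\E|u_N(t)|_2^2+\E\int_t^{2T}\cale_N\le Ct^{-\frac d\lambda},\qquad\E\int_0^{2t}b_N\le Ct^{\frac2\lambda},\qquad\E\int_0^{2t}\cale_N^{\frac{p-2}p}\le Ct^{\frac1p}.
\end{equation}
\end{lemma}

\begin{proof}
We apply the Gagliardo--Nirenberg inequality to the multilinear interpolant of $u_N$. Since $|u_N|_1=1$, we get
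\begin{equation}\label{gn}
\int u_N^q\le C\cale_N^{\frac{d(q-1)}{\lambda+d}},\qquad1\le q\le p+\frac pd.
\end{equation}
The exponent of $\cale_N$ equals $1$ at the upper endpoint. By H\"older's inequality and \eqref{gn},
\begin{equation}\label{bE}
b_N\le C\cale_N^{\frac{p-2}p}|u_N|_{p/2}\le C\cale_N^{\frac{\lambda-2}{\lambda+d}}.
\end{equation}
Let $y(t)=\E|u_N(t)|_2^2$. By \eqref{energy}, \eqref{bE}, \eqref{gn} with $q=2$, and Jensen's inequality,
$$y'=-2\E\cale_N+2\delta\,\E b_N\le-\E\cale_N+C\le-cy^{1+\frac\lambda d}+C.$$
This yields the first estimate. Consequently, $\E\int_t^{2t}\cale_N^\beta\le Ct^{1-\beta(\lambda+d)/\lambda}$ for $0<\beta<1$. The exponent of $t$ is $\frac2\lambda$ for $\beta=\frac{\lambda-2}{\lambda+d}$, and it is $\frac1p+\frac1\lambda$ for $\beta=\frac{p-2}p$. It remains to sum over dyadic intervals.
\end{proof}

For a path $\omega$, let $\osc_T(\theta)=\sup\{|\omega(t)-\omega(t')|;\ t,t'\le T,\ |t-t'|\le\theta\}$.

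\begin{lemma}\label{ltight}
If $\delta\to0$, then $\lim_{\theta\to0}\limsup_{N}\E\,\Pi_N(\osc_T(\theta)>r)=0$ for all $r,T>0$.
\end{lemma}

\begin{proof}
{\it Step 1: initial layer and large distances.} Let $v$ be the density of the particles which start in $B_r(x_0)$ and have not left $U=B_{2r}(x_0)$. Take $\vf\in C_0^1(U)$ with $0\le\vf\le1$, $\vf=1$ on $B_r(x_0)$ and $|\nabla\vf|\le C/r$. By \eqref{weak}, the expected mass lost by $v$ up to a time $\theta\le T$ is at most $\E\int_0^\theta\int a_NDv\cdot D\vf$.

We choose $j'(z)=\log(1+r^dz)$. Then
$$|D_ev|^2\le(r^{-d}+v+v(\cdot+he))\,D_ev\,D_ej'(v).$$
Jensen's inequality for the measure $u_N\,dx\,d\PP$ gives $\E\int j(v(t))\le\log(1+r^d\,\E|u_N(t)|_2^2)$. Let $N$ be so large that $\delta r^d\le1$ and $h$ is small compared with $r$. By the Cauchy--Schwarz inequality, \eqref{ent} and \eqref{smooth},
\begin{align*}
\Big(\E\int_t^{2t}\Big|\int a_NDv\cdot D\vf\Big|\Big)^2
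&\le\Big(\E\int_t^{2t}\!\!\int a_NDv\cdot Dj'(v)\Big)\,\frac C{r^2}\,\E\int_t^{2t}\Big(b_N+r^{-d}\!\int_{B_{3r}(x_0)}a_N\Big)\\
&\le\frac C{r^2}\big(1+\log(1+r^dt^{-\frac d\lambda})\big)\big(t^{\frac2\lambda}+r^{-\frac{d(p-2)}p}t^{\frac1p}\big).
\end{align*}
We sum the square roots over $t=2^{-k}\theta$, $k\ge1$. The sum tends to $0$ as $\theta\to0$ for fixed $r$. It also tends to $0$ as $r\to\infty$ for $\theta=T$.

The initial laws are tight. So, up to an arbitrarily small expected fraction, the particles stay in a fixed large ball until time $T$. Covering this ball by finitely many balls of radius $r$, we see that, in the same sense, they oscillate by at most $4r$ on some interval $[0,t_0]$, $t_0>0$.

{\it Step 2: later times.} Now constants may depend on $r$ and $t_0$. We divide $[t_0,T]$ into intervals $I_k=[s_k,s_{k+1}]$ of length $\theta$. On $I_k$, let $v$ be the density of the particles which were in $B_r(x_0)$ at time $s_k$ and have not left $U=B_{5r}(x_0)$ since. By Step 1 and a covering argument, it suffices to show that the expected loss of mass, summed over $k$, is small for small $\theta$ and large $N$.

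Take smooth $\zeta_1,\zeta_2,\vf$ with values in $[0,1]$ as follows, all balls being centred at $x_0$:
\begin{itemize}
\item $\zeta_1=0$ on $B_r$ and $\zeta_1=1$ outside $B_{3r/2}$;
\item $\zeta_2=0$ on $B_{2r}$ and $\zeta_2=1$ outside $B_{3r}$;
\item $\vf=1$ on $B_{4r}$ and $\vf=0$ outside $B_{5r}$.
\end{itemize}
We use \eqref{ent} with $j(z)=z^2$ and $\psi=\zeta_i^2$, together with the identity
$$D_ev\,D_e(\zeta^2v)=|D_e(\zeta v)|^2-v\,v(\cdot+he)|D_e\zeta|^2.$$
Since $\zeta_iv(s_k)=0$, we obtain, for $t\in I_k$,
\begin{equation}\label{loc}
\E|\zeta_iv(t)|_2^2+2\E\int_{s_k}^t\!\int a_N|D(\zeta_iv)|^2\le\E\int_{I_k}\Big(\sum_e\int c_e\,v\,v(\cdot+he)|D_e\zeta_i|^2+2\delta b_N\Big).
\end{equation}
By \eqref{smooth} and \eqref{gn}, $\E\int_{t_0}^T\int\big(a_N^{p/(p-2)}+u_N^p+u_N^{p+p/d}\big)\le C$. Hence the sum over $k$ of the right hand sides of \eqref{loc} is bounded.

For $i=1$ this gives $\E\int_{t_0}^T|\zeta_1v|_2^2\le C\theta$. By interpolation, $\E\int_{t_0}^T|\zeta_1v|_p^p\le C\theta^c$ for some $c>0$. For small $h$, we have $\zeta_1=1$ at both ends of every edge on which $D_e\zeta_2\ne0$. So \eqref{loc} with $i=2$ and H\"older's inequality give
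$$\E\int_{t_0}^T\!\!\int a_N|D(\zeta_2v)|^2\le C(\theta^{2c/p}+\delta).$$
Finally, $Dv\cdot D\vf=D(\zeta_2v)\cdot D\vf$. By \eqref{weak} and the Cauchy--Schwarz inequality, the total expected loss is at most $C(\theta^{2c/p}+\delta)^{1/2}$.
\end{proof}

We now reduce convergence in probability to a deterministic statement. For rational $s\ge0$, let $\calg_s$ consist of the constant $1$ and of the functions $g(\omega(s_1),\dots,\omega(s_m))$, where $s_1,\dots,s_m\le s$ are rational and $g$ runs through a countable uniformly dense set of compactly supported continuous functions with values in $[0,1]$. For $G\in\calg_s$, let $v_N^G$ be the density \eqref{marked} with $G_i=G(X_i)$ and $U=\rrd$. We also fix a countable dense set of test functions $\vf\in C^1_0(\rrd)$.

Consider a sequence of realizations of the particle system, indexed by $N$ or by a subsequence. We call it {\it typical} if it has the three properties below. There, $s$ ranges over the positive rationals, and $s=0$ is included if $\sup_N|u_N(0)|_2<\infty$.
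\begin{itemize}
\item[(T1)] $(\Pi_N)$ is tight, and its limit points are carried by continuous paths.
\item[(T2)] $\sup_N|u_N(s)|_2<\infty$.
\item[(T3)] For $v=v_N^G$, $G\in\calg_s$, the terms $M^\vf$, $M$ and $\delta\int_s^t\tilde b$ in \eqref{weak} and \eqref{energy} tend to $0$, locally uniformly in $t\ge s$.
\end{itemize}

\begin{lemma}\label{ltyp}
Let $\delta\to0$, and let $A_N$ be events with $\PP(A_N)\ge\kappa>0$ along a subsequence. Then there is a typical sequence whose terms belong to the events $A_N$.
\end{lemma}

\begin{proof}
We list countably many nonnegative random variables $Z_N^k$, $k\ge1$. At the odd places we put the norms in (T2), and the suprema over $[s,T]$, $T\in\mathbb N$, of the absolute values of the terms in (T3). By Lemmas \ref{lito} and \ref{lsmooth} and Doob's inequality, the expectations of the former are bounded and those of the latter tend to $0$. At the place $2m$ we put $\Pi_N(\osc_m(\theta_m)>1/m)$, where $\theta_m$ is chosen by Lemma \ref{ltight} so that $\limsup_N\E Z_N^{2m}\le8^{-m}$.

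By Markov's inequality, the event that $Z_N^k>2^{k+1}\kappa^{-1}\E Z_N^k$ for some $k$ has probability at most $\kappa/2$. We pick a point of $A_N$ outside this event. Then (T2) and (T3) hold, and (T1) follows from \cite[Theorem 15.5]{Bil}.
\end{proof}

Thus, a sequence of random variables tends to $0$ in probability as soon as every typical sequence has a subsequence along which it tends to $0$. In doing so, we may also restrict ourselves to any events whose probabilities tend to $1$.

\section{The hydrodynamic limit}\label{s3}

We assume one of the following two hypotheses, each of which determines a solution $u$.
\begin{itemize}
\item[(H1)] Problem \eqref{pde} has exactly one solution $u$ with initial law $\mu$. This holds for $\mu=\delta_0$ by Kamin and V\'azquez \cite{KV} (see also \cite[Proposition 4.1]{BRR}), and then $u$ is the Barenblatt solution.
\item[(H2)] We have $\mu=u_0\,dx$ and $u_N(0)\to u_0$ in $L^2$. Then $u$ is the unique solution in $C([0,\infty);L^2)$, see \cite[Section 2]{BR}.
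\end{itemize}

\begin{theorem}\label{thydro}
Let $p>2$, $d\ge1$, and assume {\rm(H1)} or {\rm(H2)}. If $L^{d+2}=o(N)$, then, for all $0<s<T$,
\begin{equation}\label{hydro}
\sup_{s\le t\le T}|u_N(t)-u(t)|_2+\int_s^T|Du_N-\nabla u|_p^p\,dt\to0\quad\mbox{in probability}.
\end{equation}
Conversely, if \eqref{hydro} holds for some $0<s<T$, then $L^{d+2}=o(N)$.
\end{theorem}

\begin{proof}
Let $\delta\to0$, and take a typical sequence with $\Pi_N\to\Pi$. The marginals $\bar u(t)$ of $\Pi$ form a weakly continuous curve starting at $\mu$, and $u_N(t_N)dx\to\bar u(t)$ weakly whenever $t_N\to t$. By \eqref{energy}, (T2) and (T3), $u_N$ is bounded in $L^\infty(s,T;L^2)$ and $Du_N$ is bounded in $L^p((s,T)\times\rrd)$, for all $0<s<T$. In particular, $\bar u(t)$ has a density in $L^2$ for $t>0$.

For each $t$ and $\kappa$, Scheff\'e's lemma gives $u_N(t)*\rho_\kappa\to\bar u(t)*\rho_\kappa$ in $L^1$, with a uniform bound in $L^\infty$. By \eqref{moll} and interpolation with $L^1$, it follows that
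\begin{equation}\label{strong}
u_N\to\bar u\quad\mbox{in }(L^2\cap L^p)((s,T)\times\rrd).
\end{equation}
Along a subsequence, we therefore have $u_N(t)\to\bar u(t)$ in $L^2$ for a.e.\ $t$, $Du_N\rightharpoonup\nabla\bar u$ in $L^p$, and $F(Du_N)\rightharpoonup J$ in $L^{p'}$.

By \eqref{weak} and (T3), $\int(\bar u(t)-\bar u(s))\vf=-\int_s^t\int J\cdot\nabla\vf$. Mollifying this equation in $x$ and testing it with $\bar u*\rho_\kappa$, we obtain for $\kappa\to0$
\begin{equation}\label{eneq}
|\bar u(t)|_2^2+2\int_s^t\!\!\int J\cdot\nabla\bar u=|\bar u(s)|_2^2,\qquad0<s<t.
\end{equation}
We compare \eqref{eneq} with \eqref{energy} at two times $s,t$ of strong convergence. This shows that $\int_s^t\int F(Du_N)\cdot Du_N\to\int_s^t\int J\cdot\nabla\bar u$. Hence
$$\int_s^t\!\!\int(F(Du_N)-F(\nabla\bar u))\cdot(Du_N-\nabla\bar u)\to0.$$
By \eqref{mono}, $Du_N\to\nabla\bar u$ strongly in $L^p$, and so $J=F(\nabla\bar u)$. By \eqref{eneq} and weak continuity, $\bar u\in C((0,\infty);L^2)$. Thus $\bar u$ solves \eqref{pde}. Using \eqref{energy} once more, we get $|u_N(t_N)|_2\to|\bar u(t)|_2$ whenever $t_N\to t>0$. This gives the uniform convergence in $L^2$.

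Under (H1), $\bar u=u$. Under (H2), \eqref{energy} with $s=0$ gives $|\bar u(t)|_2\le|u_0|_2$, so that $\bar u(t)\to u_0$ in $L^2$ as $t\to0$. The analogue of \eqref{eneq} for $\bar u-u$ and \eqref{mono} then give $\bar u=u$. This proves \eqref{hydro}.

Conversely, assume \eqref{hydro}. The function $u_N(s)$ takes its values in $n^{-1}\zz$, while $u(s)$ is continuous and takes all small positive values. Hence $n\to\infty$. Let $S_N=\int_s^Tb_N$. By \eqref{energy} for $u_N$ and \eqref{eneq} for $u$, we have $2\delta S_N+M(T)\to0$ in probability. By \eqref{bE}, $S_N$ is bounded in probability. So \eqref{bracket} and Lenglart's inequality give $M(T)/(1+\delta)\to0$, and therefore $\frac\delta{1+\delta}S_N\to0$, in probability. On the other hand, along any subsequence on which \eqref{hydro} holds almost surely, Fatou's lemma gives $\liminf S_N\ge2d\int_s^T\int au>0$. Hence $\delta\to0$.
\end{proof}

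\begin{remark}\label{rhydro}\rm
The proof shows that \eqref{hydro} and \eqref{strong}, with $\bar u=u$, hold along every typical sequence. The threshold has a simple meaning. Neighbouring occupation numbers differ by about $n/L$ on average, while their Poisson fluctuations are of order $\sqrt n$. The ratio of noise to signal is thus $\sqrt\delta$.
\end{remark}

\section{Uniform estimates for the discrete gradient}\label{s4}

\begin{theorem}\label{tgrad}
Assume \eqref{range} and either {\rm(H1)} or {\rm(H2)}. There are events $\Omega_N$ with $\PP(\Omega_N)\to1$ such that, along every typical sequence with terms in $\Omega_N$,
\begin{equation}\label{unif}
\sup_K|Du_N-\nabla u|\to0\quad\mbox{for each compact }K\subset\calo.
\end{equation}
In particular, \eqref{unif} holds in probability.
\end{theorem}

We set $\sigma=(\delta\log N)^{1/2}$, so that \eqref{range} reads $\sigma\log N\to0$. The proof is divided into three claims. Only the first one is probabilistic.

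\begin{claim}\label{c1}
There are events $\Omega_N$, $\PP(\Omega_N)\to1$, on which $u_N=y+z$ on $[0,N]\times B_{N-1}$, where $y$ is Lipschitz in $t$ and, for lattice functions $\vf$ supported in $B_{N-1}$,
\begin{equation}\label{path}
\frac d{dt}\int y\vf=-\int(F(Du_N)+H)\cdot D\vf,\qquad|z|\le Ch\sigma,\qquad|H|\le C\sigma u_N\sum_ec_e.
\end{equation}
\end{claim}

\begin{proof}
By \cite[Chapter 6]{EK}, the system can be constructed from independent unit rate Poisson processes $\caln_{x,e}$. The number of jumps from $x$ to $x+he$ up to time $t$ is then $\caln_{x,e}(\Lambda_{x,e}(t))$, where
$$\Lambda_{x,e}(t)=nh^{-2}\int_0^tu_N(t',x)c_e(t',x)dt'.$$
At each jump, the label is drawn uniformly among the particles at $x$. For large $N$ we have $h^{-d-2}\le N$, and hence $\Lambda_{x,e}(N)\le CnN^p$.

Let $\Omega_N$ be the event that
$$|\caln_{x,e}(kn+\tau)-\caln_{x,e}(kn)-\tau|\le C_0\sqrt{n\log N}$$
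for all $\tau\in[0,n]$, $|x|\le N$, $e\in E$ and all integers $0\le k\le CN^p$. There are at most $CN^{d+p+1}$ triples $(x,e,k)$, and $n/\log N\to\infty$. By Bernstein's maximal inequality, each triple fails with probability at most $2N^{-3C_0^2/8}$ for large $N$. So $\PP(\Omega_N)\to1$ if $C_0=C_0(p,d)$ is large.

We interpolate $\tau\mapsto\caln_{x,e}(\tau)-\tau$ linearly between the multiples of $n$. Since $n^{-1/2}=h\sqrt\delta$, on $\Omega_N$ and in the relevant range this gives
$$\caln_{x,e}(\tau)=\int_0^\tau(1+\gamma_{x,e})+R_{x,e}(\tau),\qquad|\gamma_{x,e}|\le C_0h\sigma,\quad|R_{x,e}|\le2C_0nh\sigma.$$
We define
\begin{align*}
z(t,x)&=\frac1n\sum_e\big[R_{x+he,-e}(\Lambda_{x+he,-e}(t))-R_{x,e}(\Lambda_{x,e}(t))\big],\\
H_e(t,x)&=-\frac2h\,u_N(t,x)\,c_e(t,x)\,\gamma_{x,e}(\Lambda_{x,e}(t)).
\end{align*}
Counting the jumps, we find that $y=u_N-z$ satisfies
$$\frac d{dt}\int y\vf=\frac1h\sum_e\int u_Nc_e\big(1+\gamma_{x,e}(\Lambda_{x,e})\big)D_e\vf\,dx.$$
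By \eqref{sbp}, this is \eqref{path}.
\end{proof}

The next two claims hold for any nonnegative lattice function $u_N=y+z$ satisfying \eqref{path} near the cylinder under consideration. Fix $M\ge2$ and $(t_0,x_0)$ with $x_0\in h\zz^d$. We call an affine function $\ell(x)=c+\xi\cdot(x-x_0)$ {\it admissible} if $|c|\le M$ and $M^{-1}\le|\xi|\le M$. Let $Q_r=(-r^2,0]\times B_r$ and $\Psi(\cdot)=|\cdot|^2+|\cdot|^p$. For $r\le1$ we set
$$w(t,x)=\frac1r\,(y-\ell)(t_0+r^2t,x_0+rx),\qquad\exc(r,\ell)=\frac1{|Q_1|}\iint_{Q_1}\Psi(w).$$
The function $w$ lives on the lattice of mesh $\bar h=h/r$. In Claims \ref{c2} and \ref{c3}, constants depend only on $p,d,M$.

Let $\ell$ be admissible and $\sigma,\bar h\le1$. We have $|Dz|\le C\sigma$ and, in the new variables, $u_N\le C(1+|w|)$. Also $\int F(\xi)\cdot D\vf=0$. Hence \eqref{path} becomes, in $Q_1$,
\begin{equation}\label{weq}
\frac d{dt}\int w\vf=-\int\big(F(\xi+Dw)-F(\xi)+\tilde H\big)\cdot D\vf,\qquad|\tilde H|\le C\sigma(1+m^{p-1}),
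\end{equation}
where $m(x)=|w(x)|+\max_{|x'-x|\le\bar h}|Dw(x')|$ at lattice points.

\begin{claim}\label{c2}
If $\ell$ is admissible and $\sigma$, $\bar h$ are small enough, then
\begin{equation}\label{cacc}
\sup_{-1/4\le t\le0}\int_{B_{1/2}}w^2+\iint_{Q_{1/2}}\Psi(Dw)\le C(\exc(r,\ell)+\sigma^2).
\end{equation}
\end{claim}

\begin{proof}
Let $\zeta:Q_1\to[0,1]$ be smooth, equal to $1$ on $Q_{2/3}$ and to $0$ outside $Q_{3/4}$. Put $\bar\zeta=\zeta+\bar h$ and $w^*(x)=\max_{|x'-x|\le2\bar h}|w(x')|$. We have $\bar hm\le Cw^*$, and $\bar\zeta(x)\le\zeta(x')+C\bar h$ for $|x'-x|\le\bar h$. Therefore, at each time,
\begin{equation}\label{shift}
\int_{B_{5/6}}\big(\bar\zeta^p\Psi(m)+\Psi(w^*)\big)\le C\int\zeta^p\Psi(Dw)+C\int_{B_1}\Psi(w),
\end{equation}
and the integral of $\Psi(w^*)$ is bounded by the last term alone.

We take $\vf=\zeta^pw$ in \eqref{weq}. Then $|D\vf-\zeta^pDw|\le C\bar\zeta^{p-1}w^*$. Since $M^{-1}\le|\xi|\le M$, we have
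$$(F(\xi+Dw)-F(\xi))\cdot Dw\ge c\Psi(Dw),\qquad|F(\xi+Dw)-F(\xi)|\le C(m+m^{p-1}).$$
By Young's inequality, for every $\kappa>0$, the integrand in \eqref{weq} is bounded from below by
$$c\zeta^p\Psi(Dw)-(\kappa+C\sigma)\bar\zeta^p\Psi(m)-C_\kappa(\Psi(w^*)+\sigma^2),$$
and it vanishes outside $B_{5/6}$. For small $\kappa$ and $\sigma$, the second term is absorbed by means of \eqref{shift}. We arrive at
$$\frac d{dt}\int\zeta^pw^2+c\int\zeta^p\Psi(Dw)\le C\int_{B_1}\Psi(w)+C\sigma^2,$$
and \eqref{cacc} follows by integration in time.
\end{proof}

\begin{claim}\label{c3}
There are $C_1>0$ and $\theta,\vp_0\in(0,\frac14)$ with the following property. Let $\ell$ be admissible and
$$0<\vp\le\vp_0,\qquad\exc(r,\ell)\le\vp^2,\qquad\sigma\le\vp_0\vp,\qquad h\le\vp_0r.$$
Then there is an affine $\ell'$, with coefficients $c',\xi'$, such that $|c'-c|+|\xi'-\xi|\le C_1\vp$ and $\exc(\theta r,\ell')\le\vp^2/4$.
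\end{claim}

\begin{proof}
For $\xi\in\rrd$ with $M^{-1}\le|\xi|\le M$, the equation $\pp_tW=\divv(F'(\xi)\nabla W)$ is uniformly parabolic and has constant coefficients. Let $W$ solve it in $Q_{1/3}$, with $\iint_{Q_{1/3}}W^2\le|Q_1|$, and put $\bar\ell(x)=W(0,0)+\nabla W(0,0)\cdot x$. Interior estimates give a constant $C_1$ such that
\begin{equation}\label{lin}
|W(0,0)|+|\nabla W(0,0)|\le C_1,\qquad|W-\bar\ell|\le C_1\theta^2\ \mbox{ on }Q_\theta,\quad\theta<\tfrac14.
\end{equation}
We fix $\theta$ with $C_1^2\theta^2\le\frac18$.

Suppose that no $\vp_0$ works. Then there are counterexamples $w_j$ with $\vp_j\to0$, $\sigma_j/\vp_j\to0$, $\bar h_j\to0$ and $\xi_j\to\xi$. By \eqref{cacc}, the functions $W_j=w_j/\vp_j$ satisfy
\begin{equation}\label{Wb}
\sup_{-1/4\le t\le0}\int_{B_{1/2}}W_j^2+\iint_{Q_{1/2}}\big(|DW_j|^2+\vp_j^{p-2}|DW_j|^p\big)\le C.
\end{equation}
Since $\xi_j$ stays away from $0$, we have $|F(\xi_j+q)-F(\xi_j)-F'(\xi_j)q|\le C\Psi(q)$ for $q\in\rr^E$. So, after division by $\vp_j$, the flux in \eqref{weq} equals $F'(\xi_j)DW_j$ up to an error whose norm in $L^1(Q_{2/5})$ is at most $C(\vp_j+\sigma_j/\vp_j)$.

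Consequently, the functions $t\mapsto\int W_j\vf$ are equicontinuous for $\vf\in C_0^\infty(B_{2/5})$. Along a subsequence, $W_j(t)$ converges weakly in $L^2(B_{2/5})$ for every $t\in[-\frac19,0]$. By \eqref{moll} and \eqref{Wb}, $W_j\to W$ strongly in $L^2(Q_{1/3})$ and $DW_j\rightharpoonup\nabla W$. The limit solves the linear equation above, so it satisfies \eqref{lin}.

By \eqref{Wb}, $W_j*\rho_\kappa$ is bounded on $Q_{1/4}$ for each fixed small $\kappa$. Then \eqref{moll} gives $\limsup_j\vp_j^{p-2}\iint_{Q_{1/4}}|W_j|^p\le C\kappa^p$, so this upper limit is $0$. For $\ell_j'=\ell_j+r_j\vp_j\bar\ell((\cdot-x_0)/r_j)$ we conclude that
$$\lim_j\ \vp_j^{-2}\exc(\theta r_j,\ell_j')=\frac1{\theta^2|Q_\theta|}\iint_{Q_\theta}|W-\bar\ell|^2\le\frac18.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tgrad}}]
Let $K'\subset\calo$ be a compact neighbourhood of $K$. Choose $M\ge2$ such that $u\le M/2$ and $2/M\le|\nabla u|\le M/2$ on $K'$. We decrease $\vp_0$, if necessary, so that Claim \ref{c2} applies for $\sigma,\bar h\le\vp_0$.

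Fix a small $\vp>0$. For $(t_0,x_0)\in K'$ with $x_0\in h\zz^d$, let $\ell_0$ be the affine function tangent to $u(t_0,\cdot)$ at $x_0$. Since $u$ is smooth near $K'$, we have $|u-\ell_0|\le Cr^2$ on $(t_0,x_0)+Q_r$ for small $r$. By \eqref{strong} and $|z|\le Ch\sigma$, there is $r_0\in(0,1)$ such that $\exc(r_0,\ell_0)\le\vp^2$ for all large $N$, uniformly in $(t_0,x_0)$.

Put $r_k=\theta^kr_0$ and $\vp^{(k)}=\max(2^{-k}\vp,\sigma/\vp_0)$. Let $k_*$ be the last index with $h\le\vp_0r_k$. Then $k_*\le C\log N$, and so
$$\sum_{k\le k_*}\vp^{(k)}\le2\vp+C\sigma\log N.$$
For small $\vp$ and large $N$, this is less than $\min(\vp_0,(C_1M)^{-1})$. Hence we can apply Claim \ref{c3} repeatedly. It produces admissible $\ell_k$, $k\le k_*$, with $\exc(r_k,\ell_k)\le(\vp^{(k)})^2$, whose slopes satisfy
$$|\xi_k-\nabla u(t_0,x_0)|\le C(\vp+\sigma\log N).$$
At the last scale, $\theta\vp_0<\bar h\le\vp_0$. The first term of \eqref{cacc} then controls the individual lattice values of $w(0,\cdot)$ near the origin. Thus $|Dy(t_0,x_0)-\xi_{k_*}|\le C\vp^{(k_*)}$. Since $|Dz|\le C\sigma$ and $\sigma\log N\to0$, we get $\limsup_N\sup_K|Du_N-\nabla u|\le C\vp$, with $C$ independent of $\vp$.
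\end{proof}

\section{Uniqueness for the linearized equation}\label{s5}

Let $u$ be a solution to \eqref{pde}. Let $\Pi$ be a probability measure on $C([0,\infty);\rrd)$ with marginals $u(t)$, and let $(\calf_t)$ be the canonical filtration. For $s>0$ and an $\calf_s$-measurable $G$ with values in $[0,1]$, we define $v^G$ by
$$\int v^G(t)\vf\,dx=\int G(\omega)\vf(\omega(t))\,\Pi(d\omega),\qquad t\ge s.$$
Then $0\le v^G\le u$, and $v^G$ is weakly continuous in $t$.

We call $\Pi$ a {\it local solution} to \eqref{sde} if every $v=v^G$ is a distributional solution to
\begin{equation}\label{linear}
\pp_tv=\divv(a\nabla v)\quad\mbox{in }\calo\cap\{t>s\}.
\end{equation}
Since $a$ is smooth and positive on $\calo$, such a $v$ is smooth in $\calo\cap\{t>s\}$. We call $\Pi$ an {\it energy solution} if, in addition, for all $t\ge s$ and $\vf\in C_0^1(\rrd)$,
\begin{equation}\label{ensol}
2\int_s^\infty\!\!\int{\bf1}_\calo\,a|\nabla v|^2\le|u(s)|_2^2,\qquad\int(v(t)-v(s))\vf=-\int_s^t\!\!\int{\bf1}_\calo\,a\nabla v\cdot\nabla\vf.
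\end{equation}
This is a divergence form of the martingale problem for \eqref{sde}. It is meaningful for all $p>2$, because no derivative of $a$ occurs.

\begin{proposition}\label{psde}
Assume \eqref{int}. Then the law of every weak solution to \eqref{sde} is a local solution, and every energy solution is the law of a weak solution.
\end{proposition}

\begin{proof}
The first assertion follows from It\^o's formula. For the second one, let $\vf\in C_0^\infty(\rrd)$ and $\kappa>0$. The function $a_\kappa=(a-\kappa)^+$ is supported in $\calo$, so
$$-\int_s^t\!\!\int a_\kappa\nabla v\cdot\nabla\vf=\int_s^t\!\!\int v\,(a_\kappa\Delta\vf+{\bf1}_{\{a>\kappa\}}\nabla a\cdot\nabla\vf).$$
We let $\kappa\to0$, using that $v$ is locally bounded and that $\nabla a=0$ a.e.\ on $\{a=0\}$. Since $G$ is arbitrary, \eqref{ensol} shows that
$$\vf(\omega(t))-\int_0^t(a\Delta\vf+\nabla a\cdot\nabla\vf)(t',\omega(t'))dt'$$
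is a $\Pi$-martingale for $t>0$. By \eqref{int}, it is one for $t\ge0$. It remains to use the equivalence of martingale problems and weak solutions \cite[Section 5.4]{KS}.
\end{proof}

Uniqueness holds when the critical set of $u$ is negligible in the following sense, which is a weighted form of the parabolic capacity in \cite{Pi}.
\begin{itemize}
\item[(C)] For all $0<s<T$ there are smooth functions $\zeta_k,f_k$ and vector fields $g_k$ on $[s,T]\times\rrd$, supported in compact subsets of $\calo$, such that $0\le\zeta_k\le1$, $\zeta_k\to1$ a.e.\ on $\{u>0\}$, $\pp_t\zeta_k=f_k+\divv(ag_k)$, and
\begin{equation}\label{cap}
\int_s^T\!\!\int\big(a|\nabla\zeta_k|^2+a|g_k|^2+|f_k|\big)u^2\to0.
\end{equation}
\end{itemize}

\begin{proposition}\label{puniq}
Under {\rm(C)} there is at most one local solution with marginals $u$, and it has the Markov property.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ be weakly continuous solutions to \eqref{linear} with $0\le v_i\le u$ and $v_1(s)=v_2(s)$. Extended by $0$ to $t<s$, the difference $z=v_1-v_2$ solves the equation in all of $\calo$, so it is smooth there. Omitting the index $k$, we have
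\begin{align*}
\frac d{dt}\int\zeta^2z^2&=-2\int a|\nabla(\zeta z)|^2+2\int z^2(a|\nabla\zeta|^2+\zeta f)-2\int ag\cdot\big(2z\nabla(\zeta z)-z^2\nabla\zeta\big)\\
&\le3\int\big(a|\nabla\zeta|^2+a|g|^2+|f|\big)z^2.
\end{align*}
Since $|z|\le u$, condition (C) gives $z=0$.

Thus $v^G(s)$ determines $v^G(t)$ for all $t\ge s$. By induction on $m$, two local solutions have the same marginals at any times $0<s_1<\dots<s_m$, so they coincide. Moreover, $G$ and its conditional expectation given $\omega(s)$ lead to the same $v(s)$, and hence to the same $v(t)$. This is the Markov property.
\end{proof}

For $d\ge2$, let $\calk$ be the set of compactly supported Lipschitz probability densities $u_0$ which are even in $x_1$ and in $x_2$ and satisfy
$$x_1\pp_1u_0<0,\qquad x_2\pp_2u_0<0\qquad\mbox{a.e. on }\{u_0>0\}.$$
No symmetry or monotonicity is required in $x_3,\dots,x_d$.

\begin{proposition}\label{pcap}
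Let $d\ge2$. Then {\rm(C)} holds for the solution $u\in C([0,\infty);L^2)$ with $u_0\in\calk$, and for the Barenblatt solution.
\end{proposition}

\begin{proof}
The Barenblatt profile belongs to $\calk$ at each positive time, so it suffices to treat $u_0\in\calk$. On $[0,T]$, the solution is bounded and compactly supported, and $\pp_tu\in L^2((0,T)\times\rrd)$, see \cite[Section 2]{BR}. Comparison with translates shows that $\nabla u$ is bounded. By \cite{FPS}, $F(\nabla u)$ has spatial derivatives in $L^2\loc$. Hence
\begin{equation}\label{dead}
\pp_tu=\divv F(\nabla u)=0\quad\mbox{a.e. outside }\calo.
\end{equation}

{\it Step 1: monotonicity.} For $\nu\in\{\pm e_1,\pm e_2\}$, let $U_\nu=\{x\cdot\nu>0\}$ and $w=w_\nu=-\pp_\nu u$. For $c>0$, we compare $u$ on $\{x\cdot\nu>c\}$ with its reflection in the boundary hyperplane. This gives $w\ge0$ on $U_\nu$. In $\calo$ we have
\begin{equation}\label{weqn}
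\pp_tw=\divv(A\nabla w),\qquad A=F'(\nabla u),\quad aI\le A\le(p-1)aI.
\end{equation}

We claim that $w(t,x)>0$ if $(t,x)\in\calo$ and $x\in U_\nu$. Otherwise, consider the set of $\tau\ge0$ for which $\nabla u(t,x+\tau\nu)=\nabla u(t,x)$. It is closed and contains $0$. It is also open in $[0,\infty)$, because by the strong maximum principle $w(t,\cdot)$ vanishes near each such point $x+\tau\nu$. So $u(t,\cdot)$ is a positive constant on a half-line, which contradicts the compact support.

{\it Step 2: a logarithmic estimate.} Let $\psi\in C_0^\infty(U_\nu)$, $\phi=\psi u$ and $\vp\in(0,1)$. The difference quotient $w^\kappa=\kappa^{-1}(u-u(\cdot+\kappa\nu))$ is uniformly bounded and is nonnegative on $U_\nu$. It solves $\pp_tw^\kappa=\divv(A^\kappa\nabla w^\kappa)$, where the matrices $A^\kappa$ are symmetric, nonnegative and uniformly bounded, and tend to $A$ as $\kappa\to0$. As in Moser's logarithmic estimate, we test with $\phi^2/(\vp+w^\kappa)$. Then we let $\kappa\to0$, using Fatou's lemma on $\calo$. With $l_\vp=\log(1+w/\vp)$, the result is
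$$\frac12\int_0^t\!\!\int{\bf1}_\calo\,\phi^2\frac{a|\nabla w|^2}{(\vp+w)^2}\le\int(\phi^2l_\vp)(t)-\int(\phi^2l_\vp)(0)-\int_0^t\!\!\int l_\vp\,\pp_t(\phi^2)+C,$$
where $C$ does not depend on $\vp$.

As $\vp\to0$, we have $l_\vp/|\log\vp|\to{\bf1}_{\{w>0\}}$ boundedly. By assumption, $w(0)>0$ a.e.\ on $\{\phi(0)\ne0\}$. By Step 1 and \eqref{dead}, $\pp_t\phi=0$ a.e.\ on $\{w=0\}$. So the right hand side, divided by $|\log\vp|$, tends to $-\int\phi^2(t){\bf1}_{\{w(t)=0\}}$. The left hand side is nonnegative. We conclude that $w(t)>0$ a.e.\ on $U_\nu\cap\{u(t)>0\}$, and that
\begin{equation}\label{logest}
\int_0^T\!\!\int{\bf1}_\calo\,\psi^2u^2\frac{a|\nabla w|^2}{(\vp+w)^2}=o(|\log\vp|).
\end{equation}

{\it Step 3: the cut-off functions.} Let $\chi:\rr\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\beta(w)=\chi(3+2\log w/|\log\vp|)$ and $\beta(0)=0$. Then $\beta=0$ for $w\le\vp$ and $\beta=1$ for $w\ge\sqrt\vp$. For small $\vp$,
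\begin{equation}\label{beta}
|\beta'(w)|^2+|\beta''(w)|\le\frac C{|\log\vp|\,(\vp+w)^2}.
\end{equation}
Take nonnegative $\psi_\nu\in C_0^\infty(U_\nu)$ with $\bar\psi=\sum_\nu\psi_\nu\le1$. Set $\phi_\nu=\chi(ku)\psi_\nu$ and $\zeta=\sum_\nu\phi_\nu\beta(w_\nu)$. On $[s,T]\times\rrd$, this function is smooth and supported in a compact subset of $\calo$. By \eqref{weqn}, $\pp_t\zeta=f+\divv(ag)$, where $ag=\sum_\nu\phi_\nu A\nabla\beta(w_\nu)$ and
$$f=\sum_\nu\big(\beta(w_\nu)\pp_t\phi_\nu-A\nabla\beta(w_\nu)\cdot\nabla\phi_\nu-\phi_\nu\beta''(w_\nu)A\nabla w_\nu\cdot\nabla w_\nu\big).$$

Let $\vp\to0$ with $k$ and $\psi_\nu$ fixed. By Step 2, $\zeta\to\chi(ku)\bar\psi$ a.e. By \eqref{logest} and \eqref{beta}, all contributions to the integral in \eqref{cap} which contain a derivative of $\beta$ tend to $0$. Let $B$ be a ball containing the support of $u$ up to time $T$. The upper limit of the integral is then at most
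$$C\int_s^T\!\!\int_{\{0<u\le2/k\}}\big(|\nabla u|^p+u|\pp_tu|\big)+C\int_B|\nabla\bar\psi|^2.$$
The first term tends to $0$ as $k\to\infty$. The sets $U_\nu$ cover the complement of $\{x_1=x_2=0\}$, and this subspace has zero $H^1$-capacity. So we can choose $\bar\psi\to1$ in $H^1(B)$. A diagonal sequence satisfies (C).
\end{proof}

\section{The convergence to $p$-Brownian motion}\label{s6}

We can now identify the limit of the paths \eqref{resc}.

\begin{theorem}\label{tmain}
Let $p>2$, $L\to\infty$ and $L^{d+2}\log^3N=o(N)$.
\begin{itemize}
\item[\rm(i)] Let $d\ge2$ and $\mu=\delta_0$. Then $\Pi_N$ converges in probability to the law $P_0$ of $p$-Brownian motion.
\item[\rm(ii)] Let $d\ge1$ and assume {\rm(H1)} or {\rm(H2)}. Then the set of energy solutions to \eqref{sde} with marginals $u$ is not empty, and its Prokhorov distance to $\Pi_N$ tends to $0$ in probability. Under \eqref{int}, all its elements are laws of weak solutions to \eqref{sde}.
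\item[\rm(iii)] Assume in addition {\rm(C)}, as is the case under {\rm(H2)} with $u_0\in\calk$. Then there is exactly one energy solution $P$. It is Markov, and $\Pi_N\to P$ in probability. Under \eqref{int}, $P$ is the law of every weak solution to \eqref{sde} with marginals $u$.
\end{itemize}
In {\rm(i)} and {\rm(iii)}, the paths of $k$ particles with uniformly chosen labels converge in law to $k$ independent copies of the limit process, for every fixed $k$. If all particles start at the origin, the same holds for $(X_1,\dots,X_k)$.
\end{theorem}

\begin{proof}
We begin with (ii). By Lemma \ref{ltyp}, it suffices to take a typical sequence with terms in $\Omega_N$ and $\Pi_N\to\Pi$, and to show that $\Pi$ is an energy solution. By Remark \ref{rhydro}, $\Pi$ has marginals $u$.

Let $s>0$ be rational and $G\in\calg_s$. Since $\Pi$ is carried by continuous paths, $v_N^G(t)\to v^G(t)$ weakly for each $t\ge s$. By \eqref{energy}, (T3) and \eqref{hydro},
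$$\limsup_N\ 2\int_s^T\!\!\int a_N|Dv_N^G|^2\le|u(s)|_2^2,\qquad\forall T>s.$$
Along a subsequence, $\sqrt{a_N}\,Dv_N^G\rightharpoonup\Theta$ in $L^2((s,T)\times\rrd)$ for all $T$. By Theorem \ref{tgrad}, $a_N\to a>0$ locally uniformly on $\calo$. So $Dv_N^G$ is bounded in $L^2\loc(\calo\cap\{t>s\})$, and its weak limit there is $\nabla v^G$. Therefore,
$$\Theta=\sqrt a\,\nabla v^G\quad\mbox{on }\calo\cap\{t>s\}.$$
By weak lower semicontinuity, this gives the inequality in \eqref{ensol}.

By \eqref{hydro}, $\sqrt{a_N}\,D\vf\to\sqrt a\,\nabla\vf$ strongly in $L^2((s,T)\times\rrd)$, and the limit vanishes outside $\calo$. Hence
$$\int_s^t\!\!\int a_NDv_N^G\cdot D\vf\to\int_s^t\!\!\int\Theta\cdot\sqrt a\,\nabla\vf=\int_s^t\!\!\int{\bf1}_\calo\,a\nabla v^G\cdot\nabla\vf.$$
Together with \eqref{weak} and (T3), this gives the identity in \eqref{ensol}, and in particular \eqref{linear}.

Every $\calf_s$-measurable $G$ with values in $[0,1]$ is a limit in $L^1(\Pi)$ of elements of $\calg_s$. The bound in \eqref{ensol} does not depend on $G$, so \eqref{ensol} passes to such limits by weak compactness. For irrational $s$, we use rational times $s'\downarrow s$ and the weak continuity of $v^G$. Thus $\Pi$ is an energy solution. The last assertion of (ii) is Proposition \ref{psde}.

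Part (iii) follows from (ii) and Propositions \ref{psde}--\ref{pcap}. For (i), hypothesis (H1) holds by \cite{KV}, and (C) holds by Proposition \ref{pcap}. By \cite[Theorem 4.2]{BRR} and its proof, the Barenblatt solution satisfies \eqref{int}, and $P_0$ is the law of a weak solution with these marginals. So (iii) gives $P=P_0$. The statement on $k$ particles is the standard consequence of the convergence of empirical measures to a deterministic limit, see \cite[Proposition 2.2]{Sz}.
\end{proof}

\begin{remark}\rm
For $p\ge4$ and a compactly supported Lipschitz $u_0$, condition \eqref{int} holds by \cite[Theorem 3.1]{BR}. So, for all the data considered there, the particle system produces weak solutions to \eqref{sde}. If moreover $u_0\in\calk$, the solution of \cite[Theorem 4.1]{BR} is unique in law and is the limit of the particles.
\end{remark}

\begin{remark}\rm
Two points are left open. First, without (C) we do not know whether $\Pi_N$ has a single limit point. This includes the point source in dimension one. Second, the necessity of $L^{d+2}=o(N)$ in Theorem \ref{thydro} refers to the convergence of the gradient, which determines the jump rates. We have not identified the limit of the paths beyond this scale, nor decided whether the logarithm in \eqref{range} can be removed.
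\end{remark}

\end{document}
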